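# A short proof of the Feldman–Ilmanen–Knopf blow-up theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Máximo proved that, for an open set of $U(2)$-invariant metrics on $\mathbb{CP}^2$ blown up at a point, the Kähler–Ricci flow develops a Type I singularity whose parabolic dilations converge to the Feldman–Ilmanen–Knopf (FIK) soliton. We give a short proof that applies to every invariant metric in the relevant Kähler classes. The reciprocal of the momentum profile solves a logarithmic diffusion equation, and the concavity of the FIK profile provides explicit barriers. Together with standard interior regularity, these barriers give the singular time, the Type I bound, and convergence with a rate in the original complex coordinates.

## 1. The theorem

Let $M=(\mathbb C^2\setminus\{0\})\cup\Sigma_0\cup\Sigma_\infty$ be $\mathbb{CP}^2$ blown up at the origin. Here $\Sigma_0$ is the exceptional curve and $\Sigma_\infty$ is the line at infinity. Put $L=M\setminus\Sigma_\infty$ and $r=\log|z|^2$.

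By Calabi [Ca], the $U(2)$-invariant Kähler forms on $M$ are exactly the forms

$$\omega=\varphi\; i\partial\bar\partial r+\varphi_r\; i\partial r\wedge\bar\partial r, \tag{1}$$

where $\varphi(r)$ increases from some $a>0$ to some $b<\infty$, has $\varphi_r>0$, and satisfies the following boundary conditions. Near $\Sigma_0$ it is a smooth function of $|z|^2$, and near $\Sigma_\infty$ it is a smooth function of $|z|^{-2}$, in each case with nonzero derivative at $0$. In the normalization of [M], the Kähler class is $b[\Sigma_\infty]-a[\Sigma_0]$.

Let $g(t)$ solve $\partial_tg=-\operatorname{Ric}(g)$, starting from such a metric with endpoints $a_0,b_0$. Throughout,

$$T=a_0,\qquad s=T-t,\qquad \kappa=\sqrt2-1,\qquad d=s+|z|^{\sqrt2}.$$

For $c\in\mathbb R$, the *FIK flow* $\hat g(t)$ on $L$ is given by (1) with the function $\hat\varphi\ge s$ defined by

$$|z|^2=e^{c}\,(\hat\varphi-s)(\hat\varphi+\kappa s)^{\kappa}. \tag{2}$$

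This is the evolution of the shrinking soliton of [FIK]. Changing $c$ only dilates $z$. With $\Phi_\lambda(z)=\lambda^{1/\sqrt2}z$, formula (2) gives the self-similarity

$$\lambda^{-1}\Phi_\lambda^*\,\hat g(T-\lambda\sigma)=\hat g(T-\sigma). \tag{3}$$

**Theorem.** *Let $g(0)$ be any $U(2)$-invariant Kähler metric on $M$ with $b_0>3a_0$. There are constants $c\in\mathbb R$ and $C,d_0>0$ such that the following hold.*

**(i)** *The maximal interval of existence of the flow is $[0,T)$.*

**(ii)** *As $t\to T$, the metrics $g(t)$ converge smoothly on compact subsets of $M\setminus\Sigma_0$ to a Kähler metric $g(T)$. Moreover $|\mathrm{Rm}|\le C/(T-t)$ on $M$, and $|\mathrm{Rm}|\ge C^{-1}/(T-t)$ on $\Sigma_0$.*

**(iii)** *The FIK flow with parameter $c$ satisfies*

$$|g(t)-\hat g(t)|_{\hat g(t)}\le Cd\qquad\text{wherever } d\le d_0. \tag{4}$$

*For every $k$, the quantity $d^{k/2}|\hat\nabla^k(g-\hat g)|_{\hat g}$ tends to $0$ uniformly as $d\to0$. As $\lambda\to0$,*

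$$\lambda^{-1}\Phi_\lambda^*\,g(T-\lambda\sigma)\longrightarrow\hat g(T-\sigma)\qquad\text{in } C^\infty_{\rm loc}\big(L\times(0,\infty)\big).$$

**This contains Máximo's main theorem [M, Theorem 1].** That theorem concerns an open subset of these initial metrics. Its third part asserts uniform convergence of the dilated flow to the dilated FIK flow on each parabolic neighbourhood

$$N(\rho_0)=\{|z|^2\le e^{\rho_0}(T-t)\}.$$

On such a set, $s\le d\le Cs^{1/\sqrt2}$, where $C$ now depends on $\rho_0$. By (iii), the difference $s^{-1}g-s^{-1}\hat g$ and all its covariant derivatives, measured by $s^{-1}\hat g$, tend to zero uniformly on $N(\rho_0)$.

The dilated potentials also converge. Use Máximo's variables $\tau=-\log s$, $\rho=r+\tau$ and $\phi=\varphi/s$, and let $\phi_{\rm FIK}$ be the solution of (2) with $s=1$ and $c=0$. Since $\hat\varphi\le Cd$ by (2), estimate (4) gives

$$|\phi(\rho,\tau)-\phi_{\rm FIK}(\rho+\kappa\tau-c)|=\frac{|\varphi-\hat\varphi|}{s}\le \frac{Cd^2}{s}\le Ce^{-\kappa\tau}$$

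for all $\rho\le\rho_0$ and large $\tau$. This includes his law $(\sqrt2-1)\tau+\text{const}$ for the translation of the soliton.

## 2. Previous work and what is new

Feldman, Ilmanen and Knopf [FIK] constructed the soliton and conjectured that it models this singularity. There are three existing approaches.

* **Máximo's proof.** In [M], part (i) is quoted from Tian–Zhang [TZ], and part (ii) from Song–Weinkove [SW] and Song [So]. Song's Type I bound uses a splitting argument for blow-up limits and Perelman's noncollapsing theorem. For (iii), Máximo uses barriers that restrict the initial metric. He then needs the Type I bound, higher derivative estimates and interpolation to determine the translation of the soliton.

* **Blow-up limits with symmetry.** Guo–Song [GS] treat all $U(n)$-invariant initial metrics in the corresponding classes. They start from the Type I bound and identify the complex structure of a Cheeger–Gromov limit. Jian–Song–Tian [JST] and Fong–Tran [FT] prove Type I bounds and identify the limits on more general bundles.

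* **Results without symmetry.** Conlon–Hallgren–Ma [CHM] and Cifarelli–Conlon–Deruelle [CCD] show that every noncollapsed finite-time singularity on a compact Kähler surface is of Type I and modelled on the FIK soliton. Building on this, Chen–Hallgren–Lavoyer [CHL] prove convergence in a fixed holomorphic gauge. In our notation, their metric error is $O(1/|\log d|)$ on a fixed neighbourhood of the curve, with a power rate on a shrinking region. These results are far more general than ours.

**The main novelty here is the proof.** Each approach above needs a Type I bound before it can obtain smooth convergence. We compare $g$ with $\hat g$ directly and obtain the Type I bound as a consequence. We use none of the theorems just listed. In particular, we need no noncollapsing theorem, no compactness theorem for Ricci flows, and no classification of solitons. To my knowledge, the linear rate (4) is also new.

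Three ideas come from [M]: using $\varphi$ as the space variable, trapping the solution between barriers built from the soliton, and finding $c$ by integrating along $\Sigma_0$. The new step is to apply barriers to $1/\varphi_r$, which is the second derivative of the symplectic potential in the sense of Guillemin [Gu]. Our barriers have the correct poles at both ends, so they control the metric up to $\Sigma_0$ and $\Sigma_\infty$.

Besides (1) and short-time existence and uniqueness for the flow [H], we quote only the standard interior estimate.

**Interior regularity** (Sherman–Weinkove [ShW, Corollary 1.2]). *Let $B'\Subset B$ be balls in $\mathbb C^n$ and let $\delta>0$. Suppose a Kähler–Ricci flow on $B\times[t_0,t_1)$ satisfies $N^{-1}g_{\rm Euc}\le g(t)\le Ng_{\rm Euc}$. Then on $B'\times[t_0+\delta,t_1)$ each derivative of $g$ is bounded in terms of its order, $N$, $\delta$, $B$ and $B'$.*

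This is a purely local statement. It is proved in [ShW] by the maximum principle, and it also follows from Evans–Krylov theory.

## 3. The equation

Let $[0,T')$ be the maximal interval of existence. The flow stays $U(2)$-invariant by uniqueness. Since $\det g=e^{-2r}\varphi\varphi_r$, the flow equation is

$$\varphi_t=\frac{\varphi_{rr}}{\varphi_r}+\frac{\varphi_r}{\varphi}-2.$$

Letting $r\to\mp\infty$ gives $a'=-1$ and $b'=-3$. Thus

$$a=s,\qquad b=\beta+3s,\qquad\text{where }\beta=b_0-3a_0>0.$$

In particular $T'\le T$.

Take $x=\varphi$ as the space variable. On $\Omega=\{s<x<b,\ 0\le t<T'\}$, let $r(x,t)$ be the inverse function of $\varphi(\cdot,t)$, and put

$$u=\varphi_r,\qquad v=r_x=1/u,\qquad \ell=b-x.$$

Calabi's boundary conditions and the inverse function theorem show that

$$r-\log(x-s)+\log\ell\quad\text{is smooth up to the sides } x=s \text{ and } x=b. \tag{5}$$

Since $r_t=-\varphi_t/\varphi_r$ and $\varphi_{rr}/\varphi_r=u_x$, the flow equation is equivalent to

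$$r_t-2r_x=(\log r_x)_x-\frac1x. \tag{6}$$

Differentiating in $x$ gives

$$\mathcal P[v]=\frac1{x^2},\qquad\text{where}\quad \mathcal P[f]:=f_t-2f_x-(\log f)_{xx}. \tag{7}$$

For the FIK flow, the inverse function of $\hat\varphi$ is $\hat r+c$, where

$$\hat r=\log(x-s)+\kappa\log(x+\kappa s).$$

Its profile is

$$U:=\frac1{\hat r_x}=\frac{(x-s)(x+\kappa s)}{\sqrt2\,x}=\frac1{\sqrt2}\Big(x-(1-\kappa)s-\frac{\kappa s^2}{x}\Big).$$

At $s=1$ this is the FIK profile denoted $\mathcal Y$ in [M]. One checks directly that $\hat r$ solves (6): since $\kappa^2+2\kappa=1$, both sides equal $-\frac1{x-s}-\frac1{x+\kappa s}$.

We have $\sqrt2\,U_x=1+\kappa s^2/x^2$ and $\sqrt2\,U_t=1-\kappa+2\kappa s/x$. Hence, for $x\ge s>0$,

$$\frac1{\sqrt2}\le U_x\le1,\qquad 0<U_t\le 1,\qquad \frac{x-s}{\sqrt2}\le U\le x-s. \tag{8}$$

Also $\ell_t=-3$ and $\ell_x=-1$. We obtain the facts on which the barriers rest:

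$$\mathcal P[1/U]=x^{-2},\qquad \mathcal P[1/\ell]=0,\qquad F_{xx}\le0\ \text{ and }\ F_t<2F_x\quad\text{for }F\in\{U,\ell\}. \tag{9}$$

## 4. The barriers

**Proposition.** *There is $A>0$ such that on $\Omega$, for both $F=U$ and $F=\ell$,*

$$\frac1{F(1+AF)}\ \le\ v\ \le\ \frac1U+\frac1\ell+A.$$

*Proof.* Call the left side $v^-$ and the right side $v^+$.

*Initial time.* By (5), $v-1/U-1/\ell$ is bounded at $t=0$. So $v<v^+$ there if $A$ is large.

The inequality $v^-<v$ is equivalent to $(u-F)/F^2<A$. On $[a_0,b_0]$, the function $F$ vanishes only at one endpoint, and to first order. By (5), $u$ has the same value and slope as $F$ at that endpoint. So $(u-F)/F^2$ is bounded at $t=0$. Fix $A$ so large that $v^-<v<v^+$ at $t=0$.

*The lower barrier.* We have

$$v^-=\frac1F-\frac{A}{1+AF},\qquad \log v^-=\log\frac1F-\log(1+AF).$$

The function $\log(1+AF)$ is concave in $x$ because $F$ is. So (9) gives

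$$\mathcal P[v^-]=\mathcal P[1/F]+\frac{A^2(F_t-2F_x)}{(1+AF)^2}+\big(\log(1+AF)\big)_{xx}<\frac1{x^2}.$$

*The upper barrier.* Put $y=\log(1+AU)+\log(1+A\ell)$, so that

$$v^+=\frac{e^y-1}{A\,U\ell}.$$

We have $y>0$ and $y_{xx}<0$. The function $h(y)=\log(e^y-1)$ has $h'>0$ and $h''<0$. Hence $(h(y))_{xx}<0$, and

$$\mathcal P[v^+]=\mathcal P[1/U]+\mathcal P[1/\ell]-(h(y))_{xx}>\frac1{x^2}.$$

*Comparison.* Fix $t_1<T'$ and a small $\varepsilon\in(0,T-t_1)$, and consider times $t\le t_1$. We move the poles of the barriers off those of $v$:

* in $v^+$, replace $U$ and $\ell$ by $U(x,t-\varepsilon)$ and $\ell-\varepsilon$;
* in $v^-$, replace them by $U(x,t+\varepsilon)$ and $\ell+\varepsilon$.

Each replacement is a time translate, so (9) and both strict differential inequalities persist. Since $U_t>0$, the change raises $v^+$ and lowers $v^-$. So the initial inequalities persist too.

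The new $v^+$ is defined for $s+\varepsilon<x<b-\varepsilon$. It tends to $+\infty$ at both sides of this region, where $v$ is bounded. The new $v^-$ is bounded for $s<x<b$, while $v$ tends to $+\infty$ at both sides. These statements are uniform for $t\le t_1$.

Let $(f_1,f_2)$ be $(v^-,v)$ or $(v,v^+)$. If $f_1<f_2$ ever fails, it therefore fails first at an interior point and a positive time. At that point,

$$f_1=f_2,\qquad (f_1)_x=(f_2)_x,\qquad (f_1)_{xx}\le (f_2)_{xx},\qquad (f_1)_t\ge (f_2)_t.$$

Thus $\mathcal P[f_1]\ge\mathcal P[f_2]$, which contradicts (7) and the strict inequalities above. Now let $\varepsilon\to0$ and $t_1\to T'$. ∎

## 5. Returning to the complex coordinates

Write $f_1\asymp f_2$ if $f_1/f_2$ lies between two positive constants. Unless stated otherwise, constants depend only on $g(0)$.

Since $(x-s)+\ell=\beta+2s$ and $\beta>0$, (8) gives $\max(U,\ell)\asymp1$. At each point, apply the Proposition with $F$ the smaller of $U$ and $\ell$, and note that $v^-\ge 1/F-A$. This gives

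$$v=\frac1U+\frac1\ell+O(1),\qquad u\asymp\min(U,\ell)\asymp(x-s)\,\ell. \tag{10}$$

The second estimate also appears in [SW, GS]. The first is the one that identifies the soliton.

Let $\theta=r-\hat r$. It is smooth up to $x=s$ by (5), and $\theta_x=1/\ell+O(1)$ by (10). Subtracting the equations (6) for $r$ and $\hat r$ gives

$$\theta_t-2\theta_x=\big(\log(1+U\theta_x)\big)_x.$$

At $x=s$ we have $U=0$ and $U_x=1$, so the right side equals $\theta_x$. Also $\ell\ge\beta$ there. Therefore

$$\frac{d}{dt}\,\theta(T-t,t)=\theta_t-\theta_x=2\theta_x=O(1). \tag{11}$$

So $\theta(T-t,t)$ has a limit as $t\to T'$. **Define $c$ to be this limit.** Then $\theta(s,t)=c+O(s)$. Integrating $\theta_x$ from $s$ to $x$ gives

$$\theta=c+\log\frac{b-s}{\ell}+O(x)\qquad\text{on }\Omega. \tag{12}$$

Since $|z|^2=e^{\hat r+\theta}$, it follows that

$$|z|^2\asymp\frac{(x-s)\,x^{\kappa}}{\ell}. \tag{13}$$

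## 6. Proof of the theorem

### Step 1. The singular time and the limit metric

Fix $\eta>0$ and let constants depend on $\eta$. Where $x\ge\eta$, (13) gives $|z|^2\asymp(x-s)/\ell$. So by (10),

$$\varphi\asymp1,\qquad \varphi_r\asymp\frac{(x-s)\ell}{(x-s+\ell)^2}\asymp\frac{|z|^2}{(1+|z|^2)^2}.$$

By (1), on $\{\varphi\ge\eta\}$ the metric $g(t)$ is uniformly equivalent to a fixed Kähler metric on $M$, namely the one with $\varphi=1+|z|^2/(1+|z|^2)$.

If $T'<T$, this applies on all of $M$ with $\eta=T-T'$. By interior regularity, $g(t)$ then converges smoothly to a Kähler metric as $t\to T'$. The flow can be continued from that metric, which contradicts maximality. Hence $T'=T$, proving (i).

At every point, either $x\ge\beta/2$, or $\ell\ge\beta/2$ and then $|z|^2\le Cx^{\sqrt2}$ by (13). So $\varphi$ has a positive lower bound on each compact subset of $M\setminus\Sigma_0$, uniformly in $t$. By interior regularity, $g$ extends as a smooth family of Kähler metrics to $(M\setminus\Sigma_0)\times[0,T]$.

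### Step 2. Comparison with the soliton

By (13), $(x-s)^{\sqrt2}\le C|z|^2$, so $x\le Cd$. Choose $d_0$ so small that $d\le d_0$ forces $x\le\beta/2$, and hence $\ell\ge\beta/2$.

Fix $(z,t)$ with $z\ne0$, $t<T$ and $d\le d_0$. Put $x=\varphi(z,t)$ and $\hat x=\hat\varphi(z,t)$, and suppress $t$ from the notation. Both $\hat r(\hat x)+c$ and $\hat r(x)+\theta(x)$ equal $\log|z|^2$. So (12) gives

$$|\hat r(x)-\hat r(\hat x)|=|\theta(x)-c|\le Cd.$$

As functions of $\hat r$, the quantities $\log x$ and $\log U$ have derivatives $U/x$ and $U_x$. Both lie in $[0,1]$ by (8). Therefore

$$\frac{x}{\hat x}=1+O(d),\qquad \frac{U(x)}{U(\hat x)}=1+O(d).$$

In addition, $U(x)/u(x)=1+U\theta_x=1+O(d)$.

By (1), the eigenvalues of $g$ with respect to $\hat g$ are $x/\hat x$ and $u(x)/U(\hat x)$. After decreasing $d_0$, both are $1+O(d)$. This proves (4), which extends to $\Sigma_0$ and to $t=T$ by continuity.

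### Step 3. Smooth convergence

Let

$$X=\big(L\times[0,\infty)\big)\setminus\big(\Sigma_0\times\{0\}\big),$$

with coordinates $(z,\sigma)$. The right side of (2) has positive $\hat\varphi$-derivative whenever $\hat\varphi\ge s\ge0$ and $\hat\varphi>0$. By the implicit function theorem and Calabi's condition, $\hat g(T-\sigma)$ is a smooth family of Kähler metrics on all of $X$.

Put $g_\lambda(\sigma)=\lambda^{-1}\Phi_\lambda^*g(T-\lambda\sigma)$. This is a Kähler–Ricci flow in the time variable $-\sigma$. On any compact subset of $X$, and for small $\lambda$, (3) and (4) give

$$|g_\lambda(\sigma)-\hat g(T-\sigma)|_{\hat g(T-\sigma)}\le C\lambda\,\big(\sigma+|z|^{\sqrt2}\big).$$

So $g_\lambda(\sigma)\to\hat g(T-\sigma)$ locally uniformly on $X$.

Interior regularity, applied in fixed coordinate balls, bounds all derivatives of $g_\lambda$ locally on $X$, independently of small $\lambda$. This includes points with $\sigma=0$, because the estimate holds up to the final time. By Arzelà–Ascoli, the convergence holds in $C^\infty_{\rm loc}(X)$.

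Now consider the compact set

$$K=\{\sigma+|z|^{\sqrt2}=1\}\subset X.$$

The map $(z,\sigma)\mapsto(\Phi_\lambda z,T-\lambda\sigma)$ sends $K$ onto $\{d=\lambda\}$. So smooth convergence on $K$ says that $d^{k/2}|\hat\nabla^k(g-\hat g)|_{\hat g}\to0$ uniformly as $d\to0$. This completes (iii).

### Step 4. The Type I bound

By Step 3, the curvature of $g_\lambda$ is uniformly bounded on $K$ for all $\lambda$ below some $\lambda_0>0$. Scaling back gives

$$|\mathrm{Rm}(g)|\le \frac Cd\le\frac{C}{T-t}\qquad\text{where } d\le\lambda_0.$$

The set $\{d\ge\lambda_0\}$, with $d=\infty$ on $\Sigma_\infty$, is a compact subset of $M\times[0,T]$. By Step 1, $g$ is smooth there, so its curvature is bounded there.

Finally, (1) shows that $g(t)|_{\Sigma_0}$ is $T-t$ times a fixed metric. Hence

$$\operatorname{Ric}=-\partial_tg=\frac{g}{T-t}\qquad\text{on } T\Sigma_0.$$

This gives the lower bound in (ii) and completes the proof. ∎

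**Remark (the sign of the Ricci curvature).** Along $\Sigma_0$, the coefficient of $g$ in the normal direction is

$$\lim_{z\to0}\frac{u}{|z|^2}=e^{-\theta(s,t)}(\sqrt2\,s)^{-\kappa}.$$

Applying $-\partial_t\log$ and using (11), the normal Ricci eigenvalue is

$$\frac{1-\sqrt2}{T-t}+O(1).$$

So the blow-up limit has Ricci curvature of mixed sign. This recovers the application in [M, Theorem 2].
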